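\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The Optimal Complexity of Randomized Primal-Dual\\ Block Coordinate Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

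\begin{abstract}
We determine, up to absolute constants, the number of block operations needed to solve an $N$-block convex program with a coupled smooth term, separable nonsmooth terms and linear constraints. Let $L_i$ be the block Lipschitz constants, $a_i$ bounds on the norms of the constraint blocks, $R$ a bound on the distance to a solution, and $\gamma$ the weight given to infeasibility. For every accuracy $\epsilon$, the randomized complexity is
\[
\Theta\Big(N+\frac{R}{\sqrt\epsilon}\sum_{i=1}^N\sqrt{L_i}+\frac{\gamma R}{\epsilon}\sum_{i=1}^N a_i\Big).
\]
The upper bound is attained by the last iterate of a single-loop primal-dual method, whose iterates also converge almost surely. It improves the ergodic $O(1/t)$ theorem of Gao, Xu and Zhang and its later refinements: the smooth part is accelerated, and the bound contains no initial objective gap, initial residual or logarithmic factor. The main new device is to activate the blocks at independent random times. The lower bound holds for arbitrary randomized algorithms. We also address two questions of Gao, Xu and Zhang. Every deterministic algorithm loses a factor $\sqrt N$ in the worst case, and no proximal weight that depends only on the block norms makes the cyclic version of their method convergent.
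\end{abstract}

\section{Introduction}

We study the multi-block convex program
\begin{equation}\label{eq:main}
\min_x\ F(x):=f(x_1,\dots,x_N)+\sum_{i=1}^N u_i(x_i)\quad\text{s.t.}\quad Ax:=\sum_{i=1}^N A_ix_i=b .
\end{equation}
Here $f$ is convex and its $i$th partial gradient is $L_i$-Lipschitz in $x_i$, each $u_i$ is proper, closed and convex, and $\|A_i\|\le a_i$. Gao, Xu and Zhang \cite{GXZ} consider two groups of blocks $x$ and $y$, with smooth term $f(x)+g(y)$ and a constraint set for each block. Their model becomes \eqref{eq:main} when the two groups are listed together and the indicators of the sets are added to the $u_i$.

\subsection{Motivating examples}

The constrained lasso minimizes $\frac12\|Cx-d\|^2+\mu\|x\|_1$ under linear inequalities. With slack variables it has the form \eqref{eq:main}, where $L_i=\|C_i\|^2$. When the columns have uneven sizes, $\sum_i\sqrt{L_i}$ is much smaller than $N\max_i\sqrt{L_i}$, and one wants a method whose cost depends on the sum.

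In resource sharing, $N$ agents divide a common budget, so $A_i=I$ for all $i$. Each block has norm one, whereas $\|A\|=\sqrt N$. Block updates promise to save this factor $\sqrt N$. However, a starting point at distance $R$ from a solution can have residual $\sqrt N R$. A bound that contains the initial residual may therefore lose the whole saving.

\subsection{Related works in the literature}

\subsubsection*{Randomized primal-dual methods}
The main theorems of \cite{GXZ} give an ergodic rate for a randomized proximal ADMM, called RPDBU. Suppose that $L_i=L$, $a_i=a$, and one block is updated at a time. After $T$ updates their bound is of order
\begin{equation}\label{eq:old}
\frac NT\Big[F(x^0)-F^*+\rho_x\|Ax^0-b\|^2+(L+\rho_xa^2)R^2+\frac{\gamma^2}{\rho_x}\Big],
\end{equation}
where $\rho_x$ is a penalty parameter and $\gamma$ dominates the norm of a multiplier. Faster rates under strong convexity are given in \cite{XZ}. Last-iterate $O(N/T)$ rates were obtained in \cite{SMART,TL}, and almost sure convergence of related methods in \cite{LM,AFC,SJ}. The bound of Tran-Dinh and Liu \cite{TL} covers the coupled term $f$. Like \eqref{eq:old}, it contains an initial gap and the initial residual, and its dependence on $L$ is not accelerated.

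For bilinear saddle-point problems without a coupled smooth term, Song, Wright and Diakonikolas \cite{SWD} avoid the initial gap at the cost of a logarithmic number of passes. Alacaoglu, Cevher and Wright \cite{ACW} obtain logarithm-free bounds involving the sum of the row norms, by sampling dual coordinates.

\subsubsection*{Accelerated coordinate descent}
When there are no constraints and $u_i=0$, the bound $O(R\sum_i\sqrt{L_i/\epsilon})$ is known \cite{AQRY,NS}. For composite problems, the bounds for APPROX \cite{FR} and ALPHA \cite{QR} contain the additional term $N\sqrt{(F(x^0)-F^*)/\epsilon}$. Applying these methods to a quadratic penalty for \eqref{eq:main} gives our two $\epsilon$-dependent terms, together with an initial-gap term that can dominate both.

\subsubsection*{Lower bounds}
Lower bounds for full matrix-vector products and gradients are given in \cite{Nem,OX}. For strongly convex problems and block methods obeying a linear-span restriction, see \cite{LZ} and the recent work \cite{LG}. Woodworth and Srebro \cite{WS} separate deterministic from randomized algorithms for finite sums. Sun and Ye \cite{SY} separate cyclic from randomized coordinate descent.

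\subsection{Contributions and organization of this paper}
\begin{itemize}
\item We give a method whose last iterate, after $T\ge 8N$ block updates in expectation, has expected error
\[
O\Big(\frac{R^2(\sum_i\sqrt{L_i})^2}{T^2}+\frac{\gamma R\sum_ia_i}{T}\Big).
\]
The starting point need not be feasible or have a finite objective value. The iterates converge almost surely to a solution.
\item We prove a matching lower bound for all randomized algorithms and all values of the parameters. To our knowledge, the resulting characterization is new even for composite problems without constraints.
\item For equal block constants we show that the deterministic complexity has $N^{3/2}$ in place of $N$ in both $\epsilon$-dependent terms. We also show that cyclic RPDBU can diverge for any prescribed proximal weight. Both questions were raised in \cite[Section 7]{GXZ}.
\end{itemize}

Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:rate} contains its convergence rate and the matching lower bound, and Section~\ref{sec:det} treats deterministic algorithms. Section~\ref{sec:conn} relates our constructions to earlier ones, and Section~\ref{sec:conc} concludes. The lemmas are proved in Appendix~\ref{app:A} and the remaining results in Appendix~\ref{app:B}.

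\section{Primal-Dual Block Updates with Random Activation}\label{sec:alg}

\subsection{Notations}
Norms are Euclidean, and $F^*$ is the optimal value of \eqref{eq:main}. We translate the variables so that the starting point is $x^0=0$. For $h\in\RR^N$ we write $h\circ x=(h_1x_1;\dots;h_Nx_N)$. The error of a point is measured, as in the analysis of \cite{GXZ}, by
\[
\cE_\gamma(x)=F(x)-F^*+\gamma\|Ax-b\|,\qquad \gamma>0 .
\]

\subsection{Algorithm}
The method has two parameters $\rho,s_0>0$, and its updates are indexed by a real time $s>0$. Define
\begin{equation}\label{eq:par1}
\beta(s)=\rho\max\{s,s_0\},\qquad \ell_i(s)=L_i+\beta(s)a_i^2+\frac1{s_0},\qquad \sigma_i(s)=\sqrt{s\,\ell_i(s)},
\end{equation}
and
\begin{equation}\label{eq:par2}
G_i(s)=\begin{cases}\dfrac{2\sigma_i(s)}{1+\sigma_i(s)^2},&\sigma_i(s)\le1,\\[2mm] 1,&\sigma_i(s)\ge1,\end{cases}
\qquad m_i(s)=\frac{s}{G_i(s)},\qquad w_i(s)=\frac{s}{2\sigma_i(s)} .
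\end{equation}

\begin{quote}
\textbf{Randomization Rule (R).} Independently for each block $i$, draw an \emph{activation time} $\tau_i$ with distribution function $G_i$. Update block $i$ at time $\tau_i$, and afterwards at the points of a Poisson process on $(\tau_i,\infty)$ with intensity $m_i'(s)/w_i(s)$.
\end{quote}
The schedule can be drawn before the method is run. Almost surely no two update times coincide.

\begin{algorithm}[ht]
\caption{Primal-dual block updates with random activation}\label{alg:main}
\DontPrintSemicolon
Set $z=v=0$ and draw the schedule by \textbf{(R)}. At any time $s$ the iterate is
\[x_i(s)=\big(m_i(s)z_i+v_i\big)/s,\qquad i=1,\dots,N .\]
\For{each update time $s$, in increasing order, with its block $i$}{
Let $x=x(s-)$ be the current iterate and $\lambda=-\beta(s)(Ax-b)$.\;
Let $w=m_i(s)$ if $s=\tau_i$, and $w=w_i(s)$ otherwise. Compute
\begin{equation}\label{eq:prox}
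z_i^+=\argmin_{\zeta}\ \langle\nabla_if(x)-A_i^\top\lambda,\zeta\rangle+u_i(\zeta)+\frac{\ell_i(s)w}{2s}\|\zeta-z_i\|^2 .
\end{equation}
Set $v_i\leftarrow v_i-(m_i(s)-w)(z_i^+-z_i)$, and then $z_i\leftarrow z_i^+$.\;
}
\end{algorithm}

All processes are taken right-continuous. The vector $s\,x_i(s)$ has derivative $m_i'(s)z_i$ between updates, and it jumps by $w(z_i^+-z_i)$ when block $i$ is updated.

An update uses one partial gradient, one proximal mapping, one product with $A_i^\top$, and the product $A_i(z_i^+-z_i)$. No other product is needed. Indeed, $m_i(s)$ is a linear combination of $s^{1/2},s,s^{3/2}$ whose coefficients change only once, so $Ax(s)$ can be formed from four running sums.

The activation rule is what removes the initial gap. A block contributes nothing before $\tau_i$, so $u_i(x_i^0)$ never enters the analysis. After $\tau_i$ its contribution is inflated by $1/G_i(s)$, which compensates for the chance that it is still missing. These perturbations are independent across blocks, so their cost depends only on the block constants.

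\subsection{Preliminaries}

\begin{lemma}\label{lem:sched}
The functions $w_i$ and $m_i-w_i$ are nonnegative and nondecreasing, and $\tau_i<s_0$ almost surely. For $s\ge s_0$ we have $m_i(s)=s$, and the expected number of updates of block $i$ up to time $s$ is at most $4\sigma_i(s)$.
\end{lemma}

For $s\ge\tau_i$ we have
\begin{equation}\label{eq:rep}
s\,x_i(s)=(m_i-w_i)(\tau_i)\,z_i(\tau_i)+\int_{\tau_i}^s(m_i-w_i)'(r)\,z_i(r)\,dr+w_i(s)z_i(s),
\end{equation}
because the two sides agree at $\tau_i$ and have the same derivative and the same jumps. By Lemma~\ref{lem:sched}, the weights in \eqref{eq:rep} are nonnegative, and their total is $m_i(s)$. In particular, for $s\ge s_0$ the block $x_i(s)$ is a convex combination of points of $\operatorname{dom}u_i$.

\begin{lemma}\label{lem:indep}
Suppose that the $i$th partial gradient of a differentiable function $\phi$ is $\ell_i$-Lipschitz in $x_i$ for each $i$. If $h_1,\dots,h_N$ are independent, take finitely many values and have mean one, then
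\[
\EE\,\phi(h\circ x)\le\phi(x)+\frac12\sum_i\ell_i\operatorname{Var}(h_i)\|x_i\|^2 .
\]
\end{lemma}

\section{Convergence Rate Results}\label{sec:rate}

Our assumptions are implied by those of \cite{GXZ}.

\begin{assumption}[Convexity]\label{as:1}
The function $f$ is convex and differentiable on the whole space, and each $u_i$ is proper, closed and convex.
\end{assumption}
\begin{assumption}[Existence of a solution]\label{as:2}
There is a primal-dual solution $(x^*,\lambda^*)$. That is, $Ax^*=b$ and $x^*$ minimizes $F(x)-\langle\lambda^*,Ax-b\rangle$.
\end{assumption}
\begin{assumption}[Block constants]\label{as:3}
We have $\|A_i\|\le a_i$, and $\|\nabla_if(x)-\nabla_if(x')\|\le L_i\|x_i-x_i'\|$ whenever $x$ and $x'$ differ only in block $i$.
\end{assumption}

Assumption~\ref{as:2} gives $F(x)-F^*\ge-\|\lambda^*\|\|Ax-b\|$. Hence, for $\gamma\ge2\|\lambda^*\|$,
\begin{equation}\label{eq:meas}
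\max\Big\{|F(x)-F^*|,\ \frac\gamma2\|Ax-b\|\Big\}\le\cE_\gamma(x).
\end{equation}

We normalize the data for the analysis. Put $g^*=\nabla f(x^*)-A^\top\lambda^*$, so that $-g_i^*\in\partial u_i(x_i^*)$. Replace $f$ and $u_i$ by
\[
f(x)-f(x^*)-\langle g^*,x-x^*\rangle\qquad\text{and}\qquad u_i(x_i)-u_i(x_i^*)+\langle g_i^*,x_i-x_i^*\rangle .
\]
This changes neither the update \eqref{eq:prox} nor the function $F-F^*$. We now have
\begin{equation}\label{eq:norm}
u_i\ge0=u_i(x_i^*),\qquad f(x^*)=0,\qquad f(x)\ge\langle\lambda^*,Ax-b\rangle .
\end{equation}
Let $\phi_s(x)=f(x)+\frac{\beta(s)}2\|Ax-b\|^2$. Its block Lipschitz constants are at most $\ell_i(s)$, and $\phi_s\ge-\|\lambda^*\|^2/(2\beta(s))$.

Let $U_i(s)=0$ for $s<\tau_i$. For $s\ge\tau_i$, let $U_i(s)$ be the right side of \eqref{eq:rep} with $z_i(\cdot)$ replaced by $u_i(z_i(\cdot))$. Our Lyapunov function is
\[
V(s)=s\,\phi_s(x(s))+\sum_iU_i(s)+\frac18\sum_{i:\,\tau_i\le s}\|z_i(s)-x_i^*\|^2 .
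\]
Since $U_i\ge0$ and $\beta(s)\ge\rho s$, we have $V\ge-\|\lambda^*\|^2/(2\rho)$. For $s\ge s_0$, Jensen's inequality gives $U_i(s)\ge s\,u_i(x_i(s))$, and so
\begin{equation}\label{eq:Vlow}
V(s)\ge s\Big[F(x(s))-F^*+\frac{\rho s}2\|Ax(s)-b\|^2\Big]+\frac18\|z(s)-x^*\|^2 .
\end{equation}

Call block $i$ \emph{dormant} at time $s$ if $s\le\tau_i$, and \emph{active} otherwise. Write $g=\nabla\phi_s(x(s-))$, $z_i=z_i(s-)$ and $\kappa_i(s)=\ell_i(s)m_i(s)^2/s$. Define $p_i,h_i,J_i$ at time $s$ by the following table.
\[
\begin{array}{l|ccc}
 & p_i & h_i & J_i\\ \hline
\text{dormant} & G_i'/(1-G_i) & p_im_i & m_i\langle g_i,x_i^*\rangle+\frac{\kappa_i}2\|x_i^*\|^2\\[1mm]
\text{active} & m_i'/w_i & m_i' & w_i\big[\langle g_i,x_i^*-z_i\rangle-u_i(z_i)\big]
\end{array}
\]
Thus $p_i$ is the intensity of the updates of block $i$, conditional on the past.

\begin{lemma}[One-step analysis]\label{lem:step}
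An update of block $i$ at time $s$ increases $V$ by at most $J_i(s)$. Moreover, for almost every $s$,
\begin{equation}\label{eq:drift}
V'(s)+\sum_ip_i(s)J_i(s)\le B(s):=\phi_s(h(s)\circ x^*)+\frac12\sum_{i\text{ dormant}}p_i(s)\kappa_i(s)\|x_i^*\|^2 .
\end{equation}
\end{lemma}

\begin{lemma}[Cost of activation]\label{lem:cost}
We have $B(s)=0$ for $s>s_0$. Moreover,
\[
\EE\int_0^{s_0}|B(s)|\,ds<\infty\qquad\text{and}\qquad \EE\int_0^{s_0}B(s)\,ds\le\frac7{24}\|x^*\|^2 .
\]
\end{lemma}

\subsection{The last iterate}

\begin{theorem}[Last-iterate convergence]\label{thm:rate}
Under Assumptions~\ref{as:1}--\ref{as:3}, run Algorithm~\ref{alg:main} with any $\rho,s_0>0$. Then for every $s\ge s_0$,
\begin{equation}\label{eq:rate}
\EE\Big[F(x(s))-F^*+\frac{\rho s}2\|Ax(s)-b\|^2\Big]\le\frac{7\|x^0-x^*\|^2}{24\,s}.
\end{equation}
Let $\gamma>0$ satisfy $\gamma\ge2\|\lambda^*\|$, and put $C_\gamma=\frac7{24}\|x^0-x^*\|^2+\frac{\gamma^2}{2\rho}$. Then for $s\ge s_0$ and $\eta>0$,
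\begin{equation}\label{eq:rate2}
\EE\,\cE_\gamma(x(s))\le\frac{C_\gamma}s,\qquad
\Prob\Big[\sup_{s\ge s_0}s\,\cE_\gamma(x(s))>\frac{C_\gamma}\eta\Big]\le\eta .
\end{equation}
Furthermore, $x(s)$ converges almost surely to a solution of \eqref{eq:main}.
\end{theorem}

Lemma~\ref{lem:sched} converts time into work. Write $S_L=\sum_i\sqrt{L_i}$ and $S_A=\sum_ia_i$.

\begin{corollary}\label{cor:T}
In the setting of Theorem~\ref{thm:rate}, suppose $S_L+S_A>0$ and choose $s_0$ so that $S_L\sqrt{s_0}+\sqrt\rho\,S_As_0=N$. For $T\ge8N$, let $s$ solve $8(S_L\sqrt s+\sqrt\rho\,S_As)=T$. Then at most $T$ updates are made up to time $s$ in expectation, and
\[
\EE\,\cE_\gamma(x(s))\le C_\gamma\max\Big\{\frac{256S_L^2}{T^2},\ \frac{16\sqrt\rho\,S_A}{T}\Big\}.
\]
If $\|x^0-x^*\|\le R$ and $\rho=\gamma^2/R^2$, the right side is at most $\max\{256R^2S_L^2/T^2,\ 16\gamma RS_A/T\}$.
\end{corollary}
\begin{proof}
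We have $s\ge s_0$, so $N\sqrt{s/s_0}\le S_L\sqrt s+\sqrt\rho\,S_As$. Hence
\[
4\sum_i\sigma_i(s)\le4\big(N\sqrt{s/s_0}+S_L\sqrt s+\sqrt\rho\,S_As\big)\le T .
\]
One of $S_L\sqrt s$ and $\sqrt\rho\,S_As$ is at least $T/16$. Now apply \eqref{eq:rate2}. For the last assertion, note that $C_\gamma\le R^2$.
\end{proof}

\begin{remark}
For equal constants the corollary gives $O(N^2LR^2/T^2+N\gamma aR/T)$. In \eqref{eq:old} the smooth term decays only like $1/T$. Moreover, when $\|Ax^0-b\|=\sqrt N aR$, the best choice of $\rho_x$ in \eqref{eq:old} gives $N^{3/2}\gamma aR/T$. The improvement therefore affects the leading term. Also, the parameters in the corollary do not depend on $T$, so one run serves all accuracies.
\end{remark}

\subsection{Optimality among all randomized algorithms}

Fix $N\ge1$, $L_i,a_i\ge0$ and $R,\gamma>0$. Consider all instances of \eqref{eq:main}, in all finite dimensions, that satisfy Assumptions~\ref{as:1}--\ref{as:3} with $\|x^*\|\le R$ and $\|\lambda^*\|\le\gamma/2$. An algorithm knows these parameters, the dimensions and $b$. In one \emph{call} it chooses a block $i$ and obtains one of
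\[
\nabla_if(x),\qquad A_i\xi,\qquad A_i^\top\lambda,\qquad \operatorname{prox}_{\eta u_i}(\xi),
\]
at arguments of its choice. The queries and the output may depend on the past answers in any measurable way.

Let $\cC_{\rm rand}(\epsilon)$ be the least $T$ for which some randomized algorithm makes at most $T$ calls and returns $\hat x$ with $\EE\,\cE_\gamma(\hat x)\le\epsilon$ on every such instance. Define $\cC_{\rm det}(\epsilon)$ in the same way for deterministic algorithms. The hard instances come from the following lemma.

\begin{lemma}\label{lem:hard}
Let $\alpha_i\ge0$ and $\delta>0$. Put $n_i=\lfloor\alpha_iR/(8\delta)\rfloor$ and suppose that $n=\sum_in_i\ge1$. There are a random symmetric matrix $M=\operatorname{diag}(M_1,\dots,M_N)$ with $\|M_i\|\le\alpha_i$ and a random vector $x^*$ with $\|x^*\|=R$ that have the following property. If a randomized algorithm is given $c=Mx^*$ and computes at most $n/2$ adaptively chosen products $M_i\xi$, then its output satisfies $\|M\hat x-c\|\ge2\delta$ with probability at least $3/4$.
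\end{lemma}

\begin{theorem}[Optimal complexity]\label{thm:opt}
For every $\epsilon>0$,
\[
\frac{\cK}{81}\le\cC_{\rm rand}(\epsilon)\le64\,\cK,\qquad\text{where}\quad
\cK=N+\frac R{\sqrt\epsilon}\sum_{i=1}^N\sqrt{L_i}+\frac{\gamma R}\epsilon\sum_{i=1}^Na_i .
\]
\end{theorem}

\section{Deterministic and Cyclic Updates}\label{sec:det}

Gao, Xu and Zhang ask whether RPDBU has a deterministic counterpart with similar convergence properties. Full proximal gradient steps do retain the order in $\epsilon$. The next theorem shows that no deterministic algorithm retains the optimal dependence on $N$.

\begin{theorem}[Deterministic complexity]\label{thm:det}
If $N\ge2$, $L_i=L$ and $a_i=a$ for all $i$, then for every $\epsilon>0$,
\[
\cC_{\rm det}(\epsilon)\ge\frac1{33}\Big(N+N^{3/2}R\sqrt{\frac L\epsilon}+N^{3/2}\frac{\gamma aR}\epsilon\Big).
\]
\end{theorem}

\begin{remark}
This order is attained. Let $\beta=\gamma^2/\epsilon$ and $\phi=f+\frac\beta2\|A\cdot-b\|^2$. The gradient of $\phi$ is Lipschitz with constant $\Lambda=N(L+\beta a^2)$ \cite[Lemma 2]{Nes}. After $k$ iterations from $0$, the accelerated proximal gradient method \cite{Tseng} has a value of $\phi+\sum_iu_i$ that exceeds the value at any given point $x^*$ by at most $2\Lambda\|x^*\|^2/(k+1)^2$. Each iteration costs $4N$ calls, and $\cE_\gamma\le\phi+\sum_iu_i-F^*+\epsilon/2$.
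\end{remark}

They also ask whether a proximal term restores convergence under a cyclic rule. Take $N=3$, scalar blocks, $F=0$ and $b=0$. With proximal matrix $\hat P=pI$ in the notation of \cite{GXZ}, cyclic RPDBU changes only the block $i\equiv k\pmod3$ at iteration $k$:
\begin{equation}\label{eq:cyc}
x_i^{k+1}=x_i^k+\frac1pA_i^\top(\lambda^k-\rho_xAx^k),\qquad\lambda^{k+1}=\lambda^k-\rho Ax^{k+1},\qquad\lambda^0=0 .
\end{equation}

\begin{proposition}\label{prop:cyc}
For all $p,\rho,\rho_x>0$ there are a nonsingular matrix $A\in\RR^{3\times3}$ with unit columns and a point $x^0$ for which the sequence $x^k$ in \eqref{eq:cyc} is unbounded.
\end{proposition}

Thus no choice of these parameters based on the block norms alone is sufficient. The proposition does not exclude choices based on finer data, such as the smallest singular value of $A$.

\section{Connections to Existing Methods}\label{sec:conn}

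\subsection{Randomized primal-dual updates}
For $s\ge s_0$, the multiplier $\lambda(s)=-\rho s(Ax(s)-b)$ satisfies $\lambda'=-\rho(Az-b)$ between updates. At an update it jumps by $-\rho w_iA_i(z_i^+-z_i)$. These are the dual ascent step and the residual correction of RPDBU. The link between primal-dual updates and an accelerated method with a growing penalty is taken from Luke and Malitsky \cite{LM}; see also \cite{SJ}.

\subsection{Accelerated proximal coordinate descent}
After activation, \eqref{eq:prox} has the form of an APPROX or ALPHA step, and \eqref{eq:rep} is an analogue of the convex-combination lemma in \cite{FR,QR}. Driving an accelerated method by Poisson clocks is due to Even et al.\ \cite{Even}. Our proof that the iterates converge subtracts the Lyapunov functions of two solutions, as in the proofs for Nesterov's method in \cite{JR,BFN}. What we add is the random activation with the weights \eqref{eq:par2}, and its analysis through the random comparison point $h(s)\circ x^*$.

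\subsection{Hard instances}
Lemma~\ref{lem:hard} combines a Krylov lower bound of the kind in \cite{Nem} with separable instances as in \cite{LZ}. It passes to general randomized algorithms by a random rotation and a reduction to block Krylov spaces, ideas found in \cite{SER,Chewi}. Theorem~\ref{thm:det} adapts the resisting oracle of \cite{WS}. Nearly parallel columns, which we use in Proposition~\ref{prop:cyc}, also underlie the divergent ADMM example in \cite{CHYY}.

\section{Concluding Remarks}\label{sec:conc}
We have found the randomized block complexity of \eqref{eq:main} up to an absolute constant, for all block constants and all accuracies. The lower bounds use dimensions that grow with the accuracy, and they count the four kinds of calls together. We do not know whether additional matrix products can reduce the number of partial gradients to $O(N+RS_L/\sqrt\epsilon)$. The deterministic complexity for unequal block constants also remains open.

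{\small
\begin{thebibliography}{99}
\bibitem{ACW} A.~Alacaoglu, V.~Cevher, and S.~J. Wright. On the complexity of a practical primal-dual coordinate method. arXiv:2201.07684.
\bibitem{AFC} A.~Alacaoglu, O.~Fercoq, and V.~Cevher. On the convergence of stochastic primal-dual hybrid gradient. arXiv:1911.00799.
\bibitem{SMART} A.~Alacaoglu, Q.~Tran-Dinh, O.~Fercoq, and V.~Cevher. Smooth primal-dual coordinate descent algorithms for nonsmooth convex optimization. \emph{NeurIPS}, 2017.
\bibitem{AQRY} Z.~Allen-Zhu, Z.~Qu, P.~Richt\'arik, and Y.~Yuan. Even faster accelerated coordinate descent using non-uniform sampling. \emph{ICML}, 2016.
\bibitem{BFN} R.~I. Bo\c{t}, J.~Fadili, and D.-K. Nguyen. The iterates of Nesterov's accelerated algorithm converge in the critical regimes. Preprint, 2025.
\bibitem{Bre} P.~Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.
\bibitem{CHYY} C.~Chen, B.~He, Y.~Ye, and X.~Yuan. The direct extension of ADMM for multi-block convex minimization problems is not necessarily convergent. \emph{Math. Program.}, 155, 2016.
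\bibitem{Chewi} S.~Chewi, J.~de Dios Pont, J.~Li, C.~Lu, and S.~Narayanan. Query lower bounds for log-concave sampling. \emph{FOCS}, 2023.
\bibitem{Even} M.~Even, R.~Berthier, F.~Bach, N.~Flammarion, P.~Gaillard, H.~Hendrikx, L.~Massouli\'e, and A.~Taylor. A continuized view on Nesterov acceleration for stochastic gradient descent and randomized gossip. arXiv:2106.07644.
\bibitem{FR} O.~Fercoq and P.~Richt\'arik. Accelerated, parallel, and proximal coordinate descent. \emph{SIAM J. Optim.}, 25, 2015.
\bibitem{GXZ} X.~Gao, Y.~Xu, and S.~Zhang. Randomized primal-dual proximal block coordinate updates. arXiv:1605.05969.
\bibitem{JR} U.~Jang and E.~K. Ryu. Point convergence of Nesterov's accelerated gradient method: an AI-assisted proof. Preprint, 2025.
\bibitem{LZ} G.~Lan and Y.~Zhou. An optimal randomized incremental gradient method. arXiv:1507.02000.
\bibitem{LG} M.~Li and P.~Grigas. Direct spectral acceleration of first-order methods for saddle point problems with bilinear coupling. arXiv:2602.23727.
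\bibitem{LM} D.~R. Luke and Y.~Malitsky. Block-coordinate primal-dual method for the nonsmooth minimization over linear constraints. arXiv:1801.04782.
\bibitem{Nem} A.~S. Nemirovsky. Information-based complexity of linear operator equations. \emph{J. Complexity}, 8, 1992.
\bibitem{Nes} Y.~Nesterov. Efficiency of coordinate descent methods on huge-scale optimization problems. \emph{SIAM J. Optim.}, 22, 2012.
\bibitem{NS} Y.~Nesterov and S.~U. Stich. Efficiency of the accelerated coordinate descent method on structured optimization problems. \emph{SIAM J. Optim.}, 27, 2017.
\bibitem{OX} Y.~Ouyang and Y.~Xu. Lower complexity bounds of first-order methods for convex-concave bilinear saddle-point problems. \emph{Math. Program.}, 185, 2021.
\bibitem{QR} Z.~Qu and P.~Richt\'arik. Coordinate descent with arbitrary sampling I: algorithms and complexity. arXiv:1412.8060.
\bibitem{SER} M.~Simchowitz, A.~El Alaoui, and B.~Recht. Tight query complexity lower bounds for PCA via finite sample deformed Wigner law. \emph{STOC}, 2018.
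\bibitem{SWD} C.~Song, S.~J. Wright, and J.~Diakonikolas. Variance reduction via primal-dual accelerated dual averaging for nonsmooth convex finite-sums. \emph{ICML}, 2021.
\bibitem{SJ} M.~Staudigl and P.~Jacquot. Random block coordinate methods for inconsistent convex optimisation problems. arXiv:2212.12045.
\bibitem{SY} R.~Sun and Y.~Ye. Worst-case complexity of cyclic coordinate descent: $O(n^2)$ gap with randomized version. arXiv:1604.07130.
\bibitem{TL} Q.~Tran-Dinh and D.~Liu. A new randomized primal-dual algorithm for convex optimization with optimal last iterate rates. arXiv:2003.01322.
\bibitem{Tseng} P.~Tseng. On accelerated proximal gradient methods for convex-concave optimization. Manuscript, 2008.
\bibitem{WS} B.~Woodworth and N.~Srebro. Tight complexity bounds for optimizing composite objectives. \emph{NeurIPS}, 2016.
\bibitem{XZ} Y.~Xu and S.~Zhang. Accelerated primal-dual proximal block coordinate updating methods for constrained convex optimization. arXiv:1702.05423.
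\end{thebibliography}
}

\appendix
\section{Proofs of Lemmas}\label{app:A}

Put $s_i=1/\ell_i(s_0)\le s_0$. Then $\sigma_i(s)\le1$ exactly when $s\le s_i$, and $\ell_i$ is constant on $(0,s_i]$. On this interval, with $\sigma=\sigma_i(s)$, we have
\begin{equation}\label{eq:calc}
\ell_i\,ds=2\sigma\,d\sigma,\qquad m_i=\frac{\sigma+\sigma^3}{2\ell_i},\qquad w_i=\frac\sigma{2\ell_i},\qquad m_i'=\frac{1+3\sigma^2}{4\sigma},\qquad\kappa_i=\frac{(1+\sigma^2)^2}4 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:sched}}
The function $w_i=\frac12\sqrt{s/\ell_i(s)}$ is nondecreasing because $\ell_i(s)/s$ is nonincreasing. On $(0,s_i]$ we have $m_i-w_i=\sigma^3/(2\ell_i)$, which is nonnegative and increasing. For $s\ge s_i$ we have $m_i=s$, while $w_i'\le1/(4\sigma_i)\le1/4$ because $\ell_i$ is nondecreasing. Also, $G_i$ is continuous with $G_i(s_i)=1$, so $\tau_i<s_i$ almost surely.

By \eqref{eq:calc}, the expected number of updates of block $i$ in $(0,s_i]$ is
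\[
1+\int_0^{s_i}G_i\frac{m_i'}{w_i}\,ds=1+2\int_0^1\frac{1+3\sigma^2}{1+\sigma^2}\,d\sigma=7-\pi<4 .
\]
The expected number in $(s_i,s]$ is
\[
\int_{s_i}^s2\sqrt{\ell_i(r)/r}\,dr\le4\sqrt{\ell_i(s)}\,(\sqrt s-\sqrt{s_i})\le4\sigma_i(s)-4 .
\]
Adding the two bounds completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:indep}}
Replace $x_i$ by $h_ix_i$ one block at a time, and apply the descent inequality in that block. Conditional on $h_1,\dots,h_{i-1}$, the linear term has mean zero and the quadratic term has mean $\frac12\ell_i\operatorname{Var}(h_i)\|x_i\|^2$.\qed

\subsection{Proof of Lemma~\ref{lem:step}}
Consider an update of block $i$ with weight $w$, and put $\kappa=\ell_i(s)w^2/s$. The linear coefficient in \eqref{eq:prox} is $g_i$. Multiply the objective of \eqref{eq:prox} by $w$. It is then $\kappa$-strongly convex, and comparison with $\zeta=x_i^*$ gives
\[
w\big[\langle g_i,z_i^+\rangle+u_i(z_i^+)\big]+\frac\kappa2\|z_i^+-z_i\|^2+\frac\kappa2\|z_i^+-x_i^*\|^2\le w\langle g_i,x_i^*\rangle+\frac\kappa2\|z_i-x_i^*\|^2 .
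\]
The block $x_i$ moves by $(w/s)(z_i^+-z_i)$. Hence the jump $\Delta$ of $s\phi_s(x(s))$ is at most $w\langle g_i,z_i^+-z_i\rangle+\frac\kappa2\|z_i^+-z_i\|^2$. Adding the two inequalities yields
\begin{equation}\label{eq:jump}
\Delta+w\,u_i(z_i^+)+\frac\kappa2\|z_i^+-x_i^*\|^2\le w\langle g_i,x_i^*-z_i\rangle+\frac\kappa2\|z_i-x_i^*\|^2 .
\end{equation}
For an active block, $\kappa=1/4$ and $U_i$ jumps by $w_i(u_i(z_i^+)-u_i(z_i))$. At activation, $z_i=0$, $\kappa=\kappa_i\ge1/4$, and $U_i$ jumps by $m_iu_i(z_i^+)$. In both cases \eqref{eq:jump} shows that $V$ increases by at most $J_i$.

Between updates, write $x=x(s)$ and $r=Ax-b$. Dormant blocks have $z_i=0$, so
\[
V'=\phi_s(x)+\frac{s\beta'(s)}2\|r\|^2-\langle g,x\rangle+\sum_{i\text{ active}}m_i'\big[\langle g_i,z_i\rangle+u_i(z_i)\big].
\]
On adding $\sum_ip_iJ_i$, all terms containing $z_i$ cancel:
\[
V'+\sum_ip_iJ_i=\phi_s(x)+\langle g,h\circ x^*-x\rangle+\frac{s\beta'(s)}2\|r\|^2+\frac12\sum_{i\text{ dormant}}p_i\kappa_i\|x_i^*\|^2 .
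\]
For $s<s_0$ we have $\beta'=0$, and \eqref{eq:drift} follows from the convexity of $\phi_s$.

For $s>s_0$ all blocks are active, every $h_i$ equals one, and $s\beta'=\beta$. Thus $B(s)=\phi_s(x^*)=0$. Since $\langle A^\top r,x^*-x\rangle=-\|r\|^2$, the right side of the last display equals
\[
f(x)+\langle\nabla f(x),x^*-x\rangle\le f(x^*)=0 .
\]
This proves \eqref{eq:drift}.\qed

\subsection{Proof of Lemma~\ref{lem:cost}}
We have just seen that $B(s)=0$ for $s>s_0$. For fixed $s$, the variable $h_i(s)$ depends only on whether $\tau_i<s$, so the $h_i(s)$ are independent. For $s>s_i$ we have $h_i=1$. For $s<s_i$,
\[
\EE h_i=G_im_i'+G_i'm_i=(G_im_i)'=1 .
\]
As $h_i$ takes at most two values, \eqref{eq:calc} gives
\[
\operatorname{Var}(h_i)=\frac{G_i}{1-G_i}(m_i'-1)^2=\frac{2\sigma}{(1-\sigma)^2}\cdot\frac{(1-\sigma)^2(1-3\sigma)^2}{16\sigma^2}=\frac{(1-3\sigma)^2}{8\sigma}.
\]
Therefore
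\[
\int_0^{s_0}\ell_i\operatorname{Var}(h_i)\,ds=\frac14\int_0^1(1-3\sigma)^2\,d\sigma=\frac14 .
\]
Also, since $dG_i=2(1-\sigma^2)(1+\sigma^2)^{-2}d\sigma$,
\[
\EE\int_0^{\tau_i}p_i\kappa_i\,ds=\int_0^{s_i}\kappa_i\,dG_i=\frac12\int_0^1(1-\sigma^2)\,d\sigma=\frac13 .
\]
Lemma~\ref{lem:indep} and $\phi_s(x^*)=0$ now give $\int_0^{s_0}\EE B\,ds\le(\frac18+\frac16)\|x^*\|^2=\frac7{24}\|x^*\|^2$. Finally, $B\ge-\|\lambda^*\|^2/(2\rho s_0)$. This justifies exchanging the integrals and proves absolute integrability.\qed

\subsection{Proof of Lemma~\ref{lem:hard}}
If $n_i=0$, take $M_i=0$ and $x_i^*=0$. The other blocks are constructed independently. Fix one of them, and put $\nu=n_i$ and $r_i=R\sqrt{n_i/n}$.

\emph{The instance.} Let $H$ be the adjacency matrix of the path on $2\nu$ vertices, so that $\|H\|\le2$. The alternating sums
\[
\theta=e_2-e_4+\dots\pm e_{2\nu},\qquad \psi=e_1-e_3+\dots\pm e_{2\nu-1}
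\]
have norm $\sqrt\nu$ and satisfy $H\theta=e_1$ and $H\psi=\pm e_{2\nu}$. Taking the inner product with $\psi$ shows that
\begin{equation}\label{eq:path}
\|H\zeta-e_1\|\ge1/\sqrt\nu\qquad\text{whenever }\zeta_{2\nu}=0 .
\end{equation}
Let the block space be $\RR^{2\nu\times d}$ with the Frobenius norm, where $d=32N\nu^2$. Let $\Lambda$ be the operator $Z\mapsto HZ$, let $E=e_1e_1^\top$, and let $Q$ be a Haar-distributed orthogonal map of this space. Set
\[
M_i=\frac{\alpha_i}2Q\Lambda Q^\top,\qquad x_i^*=\frac{r_i}{\sqrt\nu}\,Q(\theta e_1^\top),\qquad\text{so that}\qquad c_i=\frac{\alpha_ir_i}{2\sqrt\nu}\,QE .
\]

\emph{Sampling $Q$ gradually.} We generate the maps $Q$ while the algorithm runs. After $k$ products in this block, $Q$ will have been drawn on a subspace $S_k$, starting with $S_0=\RR E$. We maintain the following invariant. Conditional on the algorithm's random bits and on everything drawn so far, the maps of the different blocks are independent, and each is uniform among the orthogonal maps with its given restriction.

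Let $\Gamma_0,\Gamma_1,\dots$ be independent standard Gaussian matrices in the block space. Suppose that the next vector submitted to this block is $\xi$. By the invariant, $Q^\top\xi$ is the sum of a known element of $S_k$ and a uniform point on a sphere in $S_k^\perp$ of known radius, possibly zero. We draw the direction of this point as that of the projection of $\Gamma_k$ onto $S_k^\perp$. Then
\[
Q^\top\xi\in S':=S_k+\RR\Gamma_k .
\]
Next we draw $Q$ on $S_{k+1}=S'+\Lambda S'$ from its conditional law. This determines $M_i\xi$ and preserves the invariant. We treat the output $\hat x_i$ as one more submitted vector.

\emph{The residual in one block.} Let $\mathcal V\subset\RR^d$ be the span of the rows of $\Gamma_0,\dots,\Gamma_{2\nu-2}$. The matrices with all rows in $\mathcal V$ form a $\Lambda$-invariant space $W$. Suppose that at most $2\nu-2$ products were made in this block. By induction on $k$,
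\[
Z:=\frac{\sqrt\nu}{r_i}Q^\top\hat x_i\in\operatorname{span}\{E,\Lambda E,\dots,\Lambda^{2\nu-2}E\}+W .
\]
Thus $Z=\zeta e_1^\top+Z'$ with $\zeta_{2\nu}=0$ and $Z'\in W$. Let $q$ be the projection of $e_1\in\RR^d$ onto $\mathcal V^\perp$. Then $(\Lambda Z-E)q=\|q\|^2(H\zeta-e_1)$, and \eqref{eq:path} gives
\[
\|\Lambda Z-E\|\ge\|q\|/\sqrt\nu .
\]
The subspace $\mathcal V$ has a rotation-invariant law and dimension at most $4\nu^2$. Hence $\EE(1-\|q\|^2)\le4\nu^2/d$, and $\|q\|^2\ge1/2$ with probability at least $1-1/(4N)$.

\emph{Summing over blocks.} With probability at least $3/4$, the bound $\|q\|^2\ge1/2$ holds in all blocks. On this event, every block that received at most $2n_i-2$ products satisfies
\[
\|M_i\hat x_i-c_i\|^2\ge\frac{\alpha_i^2r_i^2}{8n_i^2}\ge8\delta^2\frac{n_i}n .
\]
Each of the other blocks received at least $n_i$ products, so their $n_i$ sum to at most $n/2$. It follows that $\|M\hat x-c\|^2\ge4\delta^2$.\qed

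\section{Proofs of Theorems}\label{app:B}

\subsection{Proof of Theorem~\ref{thm:rate}}
Let $\mathcal N_i$ count the updates of block $i$. In the filtration generated by all update times, it has intensity $p_i$. We use the following standard fact \cite[Chapter II, Theorem T8]{Bre}: if $J$ is predictable and $\int_0^s|J|p_i\,dr<\infty$ almost surely for every $s$, then $\int_0^sJ\,(d\mathcal N_i-p_i\,dr)$ is a local martingale.

The processes $J_i$ are predictable. On almost every path, $x(s)=0$ until the first activation, there are finitely many updates in each bounded interval, and $G_i(\tau_i)<1$. Hence $J_i$ is bounded and $p_i$ is integrable on each bounded interval. Therefore
\[
\cM(s)=\sum_i\int_0^sJ_i\,(d\mathcal N_i-p_i\,dr)
\]
is a local martingale. By Lemma~\ref{lem:step}, the process $V(s)-\int_0^sB\,dr-\cM(s)$ is nonincreasing, and it tends to $0$ as $s\downarrow0$. Consequently,
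\[
\cM(s)\ge V(s)-\int_0^sB\,dr\ge-\frac{\|\lambda^*\|^2}{2\rho}-\int_0^{s_0}|B|\,dr .
\]
The right side is integrable by Lemma~\ref{lem:cost}. Fatou's lemma then shows that $\cM$ is a supermartingale. Since $B=0$ after $s_0$, the process $(V(s))_{s\ge s_0}$ is also a supermartingale, and $\EE V(s)\le\frac7{24}\|x^*\|^2$. Together with \eqref{eq:Vlow}, this proves \eqref{eq:rate}.

By \eqref{eq:Vlow}, \eqref{eq:meas} and Young's inequality,
\begin{equation}\label{eq:dom}
V(s)+\frac{\gamma^2}{2\rho}\ge s\,\cE_\gamma(x(s))+\frac18\|z(s)-x^*\|^2\ge0\qquad(s\ge s_0).
\end{equation}
The left side is a nonnegative right-continuous supermartingale with mean at most $C_\gamma$. Taking expectations and applying the maximal inequality gives \eqref{eq:rate2}.

It remains to prove convergence. Almost surely $V(s)$ has a finite limit. By \eqref{eq:dom}, $z(s)$ is then bounded and $\cE_\gamma(x(s))\to0$. By \eqref{eq:rep}, $x(s)$ is bounded for $s\ge s_0$. Lower semicontinuity and \eqref{eq:meas} show that all its cluster points are solutions.

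Every solution forms a primal-dual pair with $\lambda^*$, and so has its own convergent Lyapunov function. For $s\ge s_0$ the weights in \eqref{eq:rep} sum to $s$. Undoing the normalization therefore gives, in terms of the original $f$ and $u_i$,
\[
V(s)=s\big[\phi_s(x(s))-F^*\big]+\sum_iU_i(s)+\frac18\|z(s)-x^*\|^2 .
\]
Only the last term depends on $x^*$. Choose finitely many solutions that affinely span the solution set, and subtract their Lyapunov functions. Almost surely, $\langle z(s),d\rangle$ converges for every difference $d$ of two solutions.

Since $w_i$ is nondecreasing and $w_i(s)\le\frac12\sqrt{s_0s}$, equation \eqref{eq:rep} gives
\[
s\,x(s)=\int_{s_0}^sz(r)\,dr+O(\sqrt s).
\]
Hence $\langle x(s),d\rangle$ converges for every such $d$. Taking $d$ to be the difference of two cluster points shows that they coincide.\qed

\subsection{Proof of Theorem~\ref{thm:opt}}
\emph{Upper bound.} Run Algorithm~\ref{alg:main} with $\rho=\gamma^2/R^2$ until time $s=s_0=2R^2/\epsilon$. By Theorem~\ref{thm:rate}, the expected error is at most $\epsilon/2$. By Lemma~\ref{lem:sched}, the expected number of updates is at most
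\[
4\sum_i\sqrt{1+2L_iR^2/\epsilon+4a_i^2\gamma^2R^2/\epsilon^2}\le8\cK .
\]
Before making any call, redraw the schedule until it contains at most $16\cK$ updates. This conditions on an event of probability at least $1/2$. As $\cE_\gamma\ge0$, the expected error at most doubles. Each update takes four calls, so $\cC_{\rm rand}(\epsilon)\le64\cK$.

\emph{Lower bound.} Suppose that an algorithm achieves accuracy $\epsilon$ with $T$ calls. Then its expected error is at most $\epsilon$ under any distribution on instances. All the instances below have $\lambda^*=0$.

First take scalar blocks, $f=0$, $A=0$, $b=0$ and $u_i(x_i)=\mu|x_i-x_i^*|$. Here the $x_i^*$ are independent and uniform on $\{\pm R/\sqrt N\}$, and $\mu>\epsilon\sqrt N/R$. If $T<N$, some block is never called. Conditional on all the answers, its sign is still uniform, so the expected error is at least $\mu R/\sqrt N>\epsilon$. Thus $T\ge N$.

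Next apply Lemma~\ref{lem:hard} to each of the following problems, with $u_i=0$:
\[
\begin{array}{llll}
f(x)=\frac12\|Mx-c\|^2, & A=0,\ b=0, & \alpha_i=\sqrt{L_i}, & \delta=\sqrt\epsilon;\\[1mm]
f=0, & A=M,\ b=c, & \alpha_i=a_i, & \delta=\epsilon/\gamma .
\end{array}
\]
In both cases, a call can be answered using $c$ and at most two products with one $M_i$. Also, $\|M\hat x-c\|\ge2\delta$ implies $\cE_\gamma(\hat x)\ge2\epsilon$. If $T\le n/4$, the expected error would be at least $3\epsilon/2$. Hence
\[
4T>n\ge\frac R{8\delta}\sum_i\alpha_i-N ,
\]
and this holds trivially when $n=0$. Since $N\le T$, we obtain $(R/\delta)\sum_i\alpha_i\le40T$. The three terms of $\cK$ are therefore at most $T$, $40T$ and $40T$.\qed

\subsection{Proof of Theorem~\ref{thm:det}}
Consider a deterministic algorithm that achieves accuracy $\epsilon$ with $T$ calls. The preceding proof shows that $T\ge N$. Put $p=\lfloor N/2\rfloor$, $q=N-p$ and $K=\lfloor T/p\rfloor+1\le4T/N$. Divide the run into $K$ rounds of at most $p$ calls each, with the output belonging to round $K$.

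Given $\alpha>0$, we construct $C=(C_1,\dots,C_N)$ and $c$ of the form
\begin{equation}\label{eq:links}
C_i=\frac\alpha2\sum_{l\le K:\ i\in I_l}(y_l-y_{l+1})\xi_{il}^\top,\qquad c=\frac{\alpha\mu}2y_1,\qquad\mu=R\sqrt{q/K}.
\end{equation}
Here $|I_l|=q$, the vectors $y_1,\dots,y_K$ are orthonormal, $y_{K+1}=0$, and for each $i$ the vectors $\xi_{il}$ are orthonormal. Dimension $T+K+1$ suffices for all these spaces. We have $\|C_i\|\le\alpha$. The point
\[
x_i^*=\frac\mu q\sum_{l:\ i\in I_l}\xi_{il}
\]
satisfies $Cx^*=c$ and $\|x^*\|=R$. The instance is either $F=0$ with the constraint $Cx=c$ and $\alpha=a$, or $F=f=\frac12\|Cx-c\|^2$ with no constraint and $\alpha=\sqrt L$.

Fix $y_1$. During round $l$, answer all calls using only the terms of \eqref{eq:links} with index less than $l$. After the round, make the following choices.
\begin{itemize}
\item Let $I_l$ consist of $q$ blocks that were not called in this round.
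\item For $i\in I_l$, choose $\xi_{il}$ orthogonal to the earlier $\xi_{il'}$ and to the $i$th block of every primal vector submitted so far. When $l=K$, this includes the output.
\item If $l<K$, choose $y_{l+1}$ orthogonal to $y_1,\dots,y_l$ and to every dual vector submitted so far.
\end{itemize}

We check that a call to block $i$ in round $l$ was answered correctly for the final matrix. Terms with index at least $l$ annihilate the submitted primal vectors. Hence $C_i\xi$ was correct, and $Cx-c\in\operatorname{span}\{y_1,\dots,y_l\}$ for a submitted $x$. In $C_i^\top$, the term with index $l$ is absent because $i\notin I_l$. The later terms annihilate both the submitted $\lambda$ and $\operatorname{span}\{y_1,\dots,y_l\}$. Thus $C_i^\top\lambda$ and $\nabla_if(x)=C_i^\top(Cx-c)$ were also correct.

For the output, $C\hat x$ lies in the span of the vectors $y_l-y_{l+1}$ with $l<K$. It is therefore orthogonal to $y_1+\dots+y_K$, and
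\[
\|C\hat x-c\|\ge\frac{\alpha\mu}{2\sqrt K}=\frac{\alpha R\sqrt q}{2K}\ge\frac{\alpha RN^{3/2}}{8\sqrt2\,T}.
\]
The two instances give $N^{3/2}\gamma aR/\epsilon\le16T$ and $N^{3/2}R\sqrt{L/\epsilon}\le16T$. These inequalities are trivial if $a=0$ or $L=0$, respectively. Adding $N\le T$ proves the theorem.\qed

\subsection{Proof of Proposition~\ref{prop:cyc}}
For $0<\varepsilon<1$, take the columns
\[
A_k=\big(\sqrt{1-\varepsilon^2},\ \varepsilon\cos(2\pi k/3),\ \varepsilon\sin(2\pi k/3)\big)^\top ,
\]
with indices read modulo $3$. The matrix is nonsingular. Choose $x^0$ so that $A_k^\top Ax^0=1$ for all $k$, and let $\delta_k$ be the change in the updated coordinate at iteration $k$. Eliminating $\lambda^k$ from \eqref{eq:cyc} gives
\[
p\,\delta_k=-(\rho k+\rho_x)-\sum_{l<k}\big(\rho(k-l)+\rho_x\big)\Big(1-\varepsilon^2+\varepsilon^2\cos\frac{2\pi(k-l)}3\Big)\delta_l .
\]
Let $\omega=e^{2\pi\mathrm i/3}$, and define
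\[
H(\zeta)=\frac{\rho\zeta}{(1-\zeta)^2}+\frac{\rho_x\zeta}{1-\zeta},\qquad
\Psi_\varepsilon(\zeta)=p+(1-\varepsilon^2)H(\zeta)+\frac{\varepsilon^2}2\big(H(\omega\zeta)+H(\bar\omega\zeta)\big).
\]
If $x^k$ is bounded, then so is $\delta_k$, and the recursion gives
\[
\Psi_\varepsilon(\zeta)\sum_{k\ge0}\delta_k\zeta^k=-\frac{\rho\zeta+\rho_x(1-\zeta)}{(1-\zeta)^2}\qquad(|\zeta|<1).
\]
The right side has no nonreal zero. It therefore suffices to find $\varepsilon$ for which $\Psi_\varepsilon$ has a nonreal zero in the open unit disc.

As $\varepsilon\to0$,
\[
\Psi_\varepsilon\big(\omega(1-\varepsilon t)\big)\longrightarrow p+H(\omega)+\frac\rho{2t^2},
\]
locally uniformly in $t\ne0$. Since $\operatorname{Im}H(\omega)=\rho_x/(2\sqrt3)\ne0$, the limit has a zero $t_0$ with $\operatorname{Re}t_0>0$. By Hurwitz's theorem, $\Psi_\varepsilon$ has zeros $\omega(1-\varepsilon t_\varepsilon)$ with $t_\varepsilon\to t_0$. For small $\varepsilon$ these are nonreal and have modulus less than one.\qed

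\end{document}
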